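\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{booktabs}

\newcommand{\LK}{{\mathrm{LK}}}
\newcommand{\oneLK}{{\mbox{\rm 1-}\LK}}
\newcommand{\twoLK}{{\mbox{\rm 2-}\LK}}
\newcommand{\LDT}{{\mathrm{LDT}}}
\newcommand{\LNDT}{{\mathrm{LNDT}}}
\newcommand{\eLDT}{{\mathrm{eLDT}}}
\newcommand{\eLNDT}{{\mathrm{eLNDT}}}
\newcommand{\DT}{{\mathrm{DT}}}
\newcommand{\NDT}{{\mathrm{NDT}}}
\newcommand{\Tree}[1]{{\mbox{\rm Tree-}#1}}
\newcommand{\Conj}{{\mathrm{Conj}}}
\newcommand{\Disj}{{\mathrm{Disj}}}
\newcommand{\Tms}{{\mathrm{Tms}}}
\newcommand{\Cls}{{\mathrm{Cls}}}
\newcommand{\seq}{\rightarrow}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newlist{alphenumerate}{enumerate}{1}
\setlist[alphenumerate]{label=\textnormal{(\alph*)},ref=(\alph*),nosep}

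\title{Short proofs of the simulations for systems of decision trees and branching programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buss, Das and Knop introduced sequent calculi for deterministic and
nondeterministic decision trees (LDT, LNDT) and branching programs
(eLDT, eLNDT), and located them among the fragments of the Boolean
sequent calculus LK. This paper gives a short, self-contained proof of
all their simulation theorems.

The quasipolynomial simulation of eLNDT by LK comes from one instance of
the distributive law, with no reasoning about paths. The polynomial
simulation of LK by eLDT needs neither balanced proofs nor renamed
copies of branching programs. The simulations for decision trees rest on
the fact that a valid sequent of three decision trees has a short proof.
\end{abstract}

\section{Introduction}

A propositional proof system can be tied to a complexity class by
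requiring its lines to express properties in that class. The lines of a
Frege proof are formulas, and those of an extended Frege proof are, in
effect, circuits~\cite{CR}. Buss, Das and Knop~\cite{BDK} defined systems
for the intermediate classes L and NL. Their calculi $\LDT$ and $\LNDT$
manipulate deterministic and nondeterministic decision trees. Extension
variables turn the trees into branching programs, and give the calculi
$\eLDT$ and $\eLNDT$. The main result of~\cite{BDK} compares these four
systems with $\LK$, the sequent form of Frege, and with its fragments of
depth one and two. It is stated there in six parts, which we collect.
Here $n$ is the size of the given proof.

\begin{theorem}[Buss, Das and Knop]\label{thm:main}\leavevmode
\begin{alphenumerate}
\item $\LDT$ polynomially simulates $\oneLK$, and $\Tree\LDT$
  polynomially simulates $\Tree\oneLK$.
\item $\oneLK$ polynomially simulates $\LDT$, and $\Tree\oneLK$
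  simulates $\Tree\LDT$ in time $n^{O(\log n)}$.
\item $\LDT$ and $\Tree\LNDT$ are polynomially equivalent on sequents of
  decision trees.
\item $\LNDT$ and $\twoLK$ are polynomially equivalent, and so are their
  tree-like versions.
\item $\eLDT$, and hence $\eLNDT$, polynomially simulates $\LK$.
\item $\LK$ simulates $\eLNDT$, and hence $\eLDT$, in time $n^{O(\log n)}$.
\end{alphenumerate}
\end{theorem}

\begin{center}
\begin{tabular}{lcccccc}
\toprule
Part & (a) & (b) & (c) & (d) & (e) & (f)\\
\midrule
Theorem in the full version of \cite{BDK} & 3.9 & 3.10 & 4.7 & 4.9 & 6.1 & 6.2\\
Theorem below & \ref{thm:a} & \ref{thm:b} & \ref{thm:c} & \ref{thm:d}
 & \ref{thm:e} & \ref{thm:f}\\
\bottomrule
\end{tabular}
\end{center}

We prove the whole theorem without invoking any earlier result. (The
diagram in~\cite{BDK} also marks some separations. These are matters of
lower bounds for constant-depth $\LK$, cf.~\cite{Kra,BB}, and are not
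proved there or here.)

The proof of~(f) in~\cite{BDK} uses formulas for graph reachability, and
relies on Buss~\cite{BussPHP} for the key fact that $\LK$ proves their
recursion equation. We instead read a branching program as a triangular
system $x=b\lor Mx$ and use the following observation:
\[
\text{if $y$ solves $y=b\lor M^2y$, then $x=y\lor My$ solves $x=b\lor Mx$.}
\]
After logarithmically many squarings the matrix vanishes, and the
solution is~$b$. This is the Boolean form of Euler's identity
$(1-z)^{-1}=(1+z)(1+z^2)(1+z^4)\cdots$, which is familiar from parallel
algorithms for triangular systems~\cite{Heller}. Our point is that it
verifies itself in $\LK$: we need no path formulas, and no general depth
reduction for proofs such as that of~\cite{HT}.

The proof of~(e) in~\cite{BDK} forms conjunctions and disjunctions of
programs by copying and renaming their extension axioms. The size can
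grow by a constant factor at each level of nesting, so the $\LK$ proof
must first be balanced. We build each program directly from its formula,
by the textbook conversion of formulas to branching
programs~\cite{Wegener}. Letting the two sinks be arbitrary nodes makes
correctness a three-case induction, whatever the depth. Das and
Delkos~\cite{DD} also formalize Boolean combinations of programs in
$\eLDT$, on the way to a characterization by games.

For (a)--(d) we keep the translations of formulas from~\cite{BDK}, and
shorten their verification. We first replace the logical rules by
defining sequents, in the manner of Tseitin~\cite{Tseitin}. One lemma
about sequents of three formulas then replaces the separate inductions
of~\cite{BDK}, and their normal form theorem for $\LNDT$ proofs is not
needed. Part~(c) follows Kraj\'{\i}\v{c}ek's method of trading depth for
tree-likeness~\cite{Kra,BB}. The treatment of cuts in~(b) is that
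of~\cite{BDK}.

Section~\ref{sec:prelim} defines the systems and proves the general
lemmas. Section~\ref{sec:dt} proves (a)--(d), and Section~\ref{sec:bp},
which is independent of it, proves (e) and~(f).

\section{Formulas, proofs and interpretations}\label{sec:prelim}

\subsection{The proof systems}

The definitions in this subsection are those of~\cite{BDK}. We write
$p,q$ for literals and $\ov p$ for the complement of~$p$.

\begin{definition}
\emph{$\DT$ formulas} are built from literals by the connective $ApB$,
whose value is that of $A$ when the literal $p$ is false and that of $B$
when $p$ is true. \emph{$\NDT$ formulas} may also use~$\lor$.
\emph{Boolean formulas} are built from literals by $\land$ and~$\lor$.
Those of \emph{depth one} are the clauses (disjunctions of literals) and
the terms (conjunctions of literals). Those of \emph{depth two} are the
disjunctions of terms and the conjunctions of clauses.
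\end{definition}

The negation $\ov A$ of a $\DT$ formula is given by
$\ov{BpC}=\ov B\,p\,\ov C$, and that of a Boolean formula by De Morgan's
laws.

\begin{definition}
Every system has the axioms
\[
p\seq p\qquad\qquad p,\ov p\seq{}\qquad\qquad{}\seq p,\ov p
\]
and the \emph{structural rules} of weakening, contraction and cut. It
also has the \emph{logical rules} for its connectives:
\begin{gather*}
\frac{A,\Gamma\seq\Delta,p\qquad p,B,\Gamma\seq\Delta}{ApB,\Gamma\seq\Delta}
\qquad
\frac{\Gamma\seq\Delta,A,p\qquad p,\Gamma\seq\Delta,B}{\Gamma\seq\Delta,ApB}\\[1ex]
\frac{A,\Gamma\seq\Delta\qquad B,\Gamma\seq\Delta}{A\lor B,\Gamma\seq\Delta}
\qquad
\frac{\Gamma\seq\Delta,A,B}{\Gamma\seq\Delta,A\lor B}\\[1ex]
\frac{A,B,\Gamma\seq\Delta}{A\land B,\Gamma\seq\Delta}
\qquad
\frac{\Gamma\seq\Delta,A\qquad\Gamma\seq\Delta,B}{\Gamma\seq\Delta,A\land B}
\end{gather*}
The systems $\LDT$, $\LNDT$, $\LK$, $\oneLK$ and $\twoLK$ use,
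respectively, $\DT$, $\NDT$, Boolean, depth one and depth two formulas.
The systems $\eLDT$ and $\eLNDT$ extend $\LDT$ and $\LNDT$ by
\emph{extension variables} $e_i$, which are atomic formulas but may not
be the literal $p$ in $ApB$. Each $e_i$ has a definition $E_i$, in which
$e_j$ occurs only for $j<i$, and the \emph{extension axioms}
$e_i\seq E_i$ and $E_i\seq e_i$ are initial sequents. Proofs are dag-like
unless the system has the prefix ``Tree''.
\end{definition}

Size is the number of symbols, including the extension axioms, and
\emph{short} means constructible in polynomial time. We usually leave
weakenings and contractions implicit, and so treat cedents as sets.

Set $\Tms(p)=\Cls(p)=\{p\}$ and
\begin{align*}
\Tms(ApB)&=\{\ov p\land t:t\in\Tms(A)\}\cup\{p\land t:t\in\Tms(B)\},\\
\Cls(ApB)&=\{p\lor D:D\in\Cls(A)\}\cup\{\ov p\lor D:D\in\Cls(B)\},\\
\Tms(A\lor B)&=\Tms(A)\cup\Tms(B).
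\end{align*}
An $\NDT$ formula $A$ is equivalent to $\bigvee\Tms(A)$, and a $\DT$
formula also to $\bigwedge\Cls(A)$. Both sets have at most $|A|$ members,
each of size $O(|A|)$. For cedents we take unions. In the other
direction, terms and clauses are expressed by the $\DT$ formulas
\[
\Conj(p)=\Disj(p)=p,\quad
\Conj(p,\vec q)=p\,p\,\Conj(\vec q),\quad
\Disj(p,\vec q)=\Disj(\vec q)\,p\,p .
\]

\begin{definition}\label{def:sim}
The \emph{translation} of a $\DT$ sequent $\Gamma\seq\Delta$ is
$\Cls(\Gamma)\seq\Tms(\Delta)$. The \emph{translation} of a sequent with
clauses on the left and terms on the right is obtained by applying
$\Disj$ to the clauses and $\Conj$ to the terms. Sequents of these two
kinds are \emph{basic}. A system $Q$ \emph{simulates} $P$ in a given time
if, in that time, a $P$-proof of a basic sequent can be turned into a
$Q$-proof of it, or of its translation when just one of the two systems
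is Boolean.
\end{definition}

\subsection{Small sequents and cut form}

\begin{lemma}\label{lem:three}
Let $S$ be a valid sequent consisting of literals and at most three other
formulas. If these are $\DT$ formulas, then $S$ has a short $\Tree\LDT$
proof. If they have depth one, then $S$ has a short $\Tree\oneLK$ proof.
\end{lemma}

\begin{proof}
Apply the logical rules backwards; this preserves validity. Taking one
formula completely apart splits a branch into at most $|S|$ branches, so
there are at most $|S|^3$ leaves. Each leaf is a valid sequent of
literals, and hence a weakening of an axiom.
\end{proof}

\begin{definition}
The \emph{defining sequents} of an extension variable are its extension
axioms. Those of a compound formula $C$ are as follows.
\[
\begin{array}{lllll}
C=ApB: & A\seq p,C\quad & p,B\seq C\quad & C\seq A,p\quad & C,p\seq B\\
C=A\lor B: & A\seq C & B\seq C & C\seq A,B\\
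C=A\land B:\quad & C\seq A & C\seq B & A,B\seq C
\end{array}
\]
A derivation is in \emph{cut form} if it uses only structural rules, with
defining sequents allowed as additional initial sequents.
\end{definition}

\begin{lemma}\label{lem:cutform}
In each system, the identity sequents $A\seq A$ and the defining sequents
have short tree-like proofs. Any derivation can be put in cut form in
polynomial time, preserving tree-likeness.
\end{lemma}

\begin{proof}
For an extension variable, $e\seq e$ is a cut between its extension
axioms. For compound $A$, the two rules for its main connective reduce
$A\seq A$ to axioms and to one identity for each immediate subformula.
The defining sequents of $A$ follow from identities by one logical rule.

For the cut form, cut the premises of a logical inference against the
defining sequents of its principal formula. For example, cutting
$\Gamma\seq\Delta,A,p$ against $A\seq p,ApB$, cutting
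$p,\Gamma\seq\Delta,B$ against $p,B\seq ApB$, and then cutting on $p$
gives $\Gamma\seq\Delta,ApB$. The left rule uses the other two defining
sequents in the same way, and the rules for $\lor$ and $\land$ take one
or two cuts. Each premise is used once.
\end{proof}

\begin{lemma}[Truth tables]\label{lem:tt}
Suppose $S$ follows from $S_1,\dots,S_k$ when the formulas in these
sequents, $O(1)$ in number, are regarded as independent atoms. Then $S$
has a tree-like derivation from the $S_i$ and identities by $O(1)$
structural inferences.
\end{lemma}

\begin{proof}
Working backwards from $S$, cut on each of the formulas. A leaf either
has a formula on both sides, or describes an assignment falsifying~$S$.
That assignment falsifies some $S_i$, and the leaf is a weakening
of~$S_i$.
\end{proof}

\subsection{Interpretations and refutations}

\begin{definition}
An \emph{interpretation} of a derivation $\pi$ in a system $Q$ assigns to
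each subformula $A$ in $\pi$ an image $A^*$, with $p^*=p$ for literals.
An image is a $Q$-formula $B$ or a formally negated one,~$\lnot B$. The
image of a sequent is formed by replacing each $A$ with $A^*$ and moving
each $\lnot B$ to the other side as~$B$.
\end{definition}

\begin{lemma}\label{lem:interp}
Suppose the images $A^*$, and $Q$-proofs of the images of the defining
sequents, can be built in time~$s$. Then in time polynomial in $s$ and
$|\pi|$ we can build a $Q$-derivation of the image of the endsequent of
$\pi$ from the images of its hypotheses. It is tree-like if $\pi$ and
those $Q$-proofs are.
\end{lemma}

\begin{proof}
Put $\pi$ in cut form and take images. Axioms are unchanged, and
structural inferences remain structural inferences.
\end{proof}

We next dispose of the endsequents in Definition~\ref{def:sim} once and
for all. A \emph{refutation} is a derivation of the empty sequent from
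hypotheses that contain only literals. Put $\Cls(D)=\{D\}$ for a clause
$D$ and $\Tms(t)=\{t\}$ for a term~$t$. For a basic sequent $S$, say
$\Gamma\seq\Delta$, let $\mathcal H(S)$ consist of
\[
{}\seq\vec p\quad\text{for }\textstyle\bigvee\vec p\in\Cls(\Gamma),
\qquad\qquad
\vec q\seq{}\quad\text{for }\textstyle\bigwedge\vec q\in\Tms(\Delta),
\]
with the valid sequents discarded. Both translations leave
$\mathcal H(S)$ unchanged. Indeed, every member of $\Cls(\Disj(\vec p))$
other than $\bigvee\vec p$ contains a complementary pair, and dually for
$\Conj$.

\begin{lemma}\label{lem:refute}
In each system, tree-like or dag-like, proofs of a basic sequent $S$ and
refutations of $\mathcal H(S)$ can be converted into each other in
polynomial time.
\end{lemma}

\begin{proof}
For $A\in\Gamma$, apply the logical rules backwards to ${}\seq A$. Up to
moving literals across the arrow, by cuts with axioms, each leaf is valid
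or in $\mathcal H(S)$. So ${}\seq A$ has a short tree-like derivation
from $\mathcal H(S)$. Dually, so does $B\seq{}$ for $B\in\Delta$. Cutting
these against a proof of $S$ gives a refutation.

Conversely, add $\Gamma$ to the left and $\Delta$ to the right of every
line of a refutation. The last line becomes~$S$. Each hypothesis becomes
a weakening of a valid sequent $A\seq\vec p$ or $\vec q\seq B$, which
Lemma~\ref{lem:three} proves.
\end{proof}

To prove a simulation it therefore suffices to transform refutations,
keeping their hypotheses. Interpretations do this, since they fix
literals. They also apply to proofs of arbitrary sequents, as do the
translations in~\cite{BDK} for parts (d)--(f).

\section{Comparing decision tree systems and LK}\label{sec:dt}

\subsection{$\oneLK$ and $\LDT$}

\begin{theorem}\label{thm:a}
There is a polynomial simulation of $\oneLK$ by $\LDT$ that preserves
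tree-likeness.
\end{theorem}

\begin{proof}
Interpret $\bigvee\vec p$ by $\Disj(\vec p)$ and $\bigwedge\vec p$ by
$\Conj(\vec p)$. The image of a defining sequent is a valid sequent of at
most three $\DT$ formulas. Apply Lemmas \ref{lem:three}
and~\ref{lem:interp}.
\end{proof}

\begin{theorem}\label{thm:b}
There is a polynomial simulation of $\LDT$ by $\oneLK$, and a simulation
of $\Tree\LDT$ by $\Tree\oneLK$ in time $n^{O(\log n)}$.
\end{theorem}

\begin{proof}
Replace each line by its translation. Only the decision rules and cuts
need repair, and Lemma~\ref{lem:three} supplies all the sequents we use
for this. For the left rule introducing $ApB$, cut the first premise
against $p\lor D\seq D,p$ for each $D\in\Cls(A)$, cut the second against
$\ov p\lor D,p\seq D$ for each $D\in\Cls(B)$, and then cut on~$p$. For
the right rule do the same with $t\seq p,\ov p\land t$ for $t\in\Tms(A)$
and $p,t\seq p\land t$ for $t\in\Tms(B)$. Each premise is used once.

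A cut on $A$ now has premises $\Gamma'\seq\Delta',\Tms(A)$ and
$\Cls(A),\Gamma'\seq\Delta'$. The sequents $t\seq D$ are valid for all
$t\in\Tms(A)$ and $D\in\Cls(A)$. Cutting them against the second premise
gives $t,\Gamma'\seq\Delta'$ for each~$t$. Cutting these against the
first premise gives $\Gamma'\seq\Delta'$. This settles the dag-like case.

The construction uses the first premise once and the second at most $n$
times, and its dual does the opposite. In the tree-like case, always
repeat the premise with the smaller subproof. A path from the root enters
the smaller subproof at most $\log_2 n$ times, so each inference is
copied at most $n^{\log_2 n}$ times.
\end{proof}

\subsection{$\LDT$ and tree-like $\LNDT$}

A \emph{term instance} of an $\NDT$ sequent $A_1,\dots,A_k\seq\Delta$ is
a sequent $t_1,\dots,t_k\seq\Tms(\Delta)$ with $t_i\in\Tms(A_i)$.

\begin{lemma}\label{lem:inst}
The term instances of the defining sequents of $\NDT$ formulas have short
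$\Tree\oneLK$ proofs.
\end{lemma}

\begin{proof}
For $A\lor B$, each is a weakening of some $t\seq t$. For $ApB$, each is
a weakening of one of the following, and Lemma~\ref{lem:three} applies:
\begin{gather*}
t\seq p,\ov p\land t\qquad\quad p,t\seq p\land t\qquad\quad
\ov p\land t\seq t\\
p\land t\seq p\qquad\quad \ov p\land t,p\seq{}\qquad\quad p\land t\seq t.
\qedhere
\end{gather*}
\end{proof}

\begin{theorem}\label{thm:c}
On $\DT$ sequents, $\Tree\LNDT$ and $\LDT$ polynomially simulate each
other.
\end{theorem}

\begin{proof}
Let $S_1,\dots,S_m$ be an $\LDT$ refutation in cut form, stopped at its
first empty sequent. Let $\Lambda_i$ consist of the succedent formulas of
$S_i$ and the negations of its antecedent formulas. Put
$F_i=\bigvee\Lambda_i$, with the empty $F_m$ omitted from sequents. We
give a short $\Tree\LNDT$ derivation of each
$F_1,\dots,F_{i-1}\seq F_i$.

If $S_i$ is initial, then ${}\seq\Lambda_i$ is either a hypothesis with
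its literals moved to the right, or is covered by Lemma~\ref{lem:three};
and ${}\seq F_i$ follows. Otherwise $S_i$ has premises $S_j,S_k$,
possibly equal. The $\lor$ rules reduce $F_j,F_k\seq F_i$ to the sequents
$X,Y\seq\Lambda_i$ with $X\in\Lambda_j$ and $Y\in\Lambda_k$. Either $X$
or $Y$ lies in $\Lambda_i$, or they are the cut formula and its negation.
In both cases Lemma~\ref{lem:three} applies after dropping side formulas.
Now start from $F_1,\dots,F_{m-1}\seq{}$ and cut away
$F_{m-1},\dots,F_1$ in turn. Each derivation is used once, so the
refutation is tree-like.

Conversely, let $\pi$ be a $\Tree\LNDT$ refutation in cut form, of
size~$n$. By Theorem~\ref{thm:a} it is enough to find a $\oneLK$
refutation. This is the following claim for the last line of $\pi$, with
$\Sigma$ empty.

\begin{claim}
Let $\Gamma\seq\Delta$ be a line of $\pi$, and let
$\Tms(\Delta)\subseteq\Sigma\subseteq\bigcup_A\Tms(A)$, where $A$ ranges
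over the formulas of~$\pi$. Then $\oneLK$ derives ${}\seq\Sigma$ from the
hypotheses of $\pi$ and the assumptions ${}\seq\Sigma,\Tms(A)$ for
$A\in\Gamma$, using $n^{O(1)}$ symbols for each line in the subproof of
$\Gamma\seq\Delta$.
\end{claim}

We use induction on the subproof. For a weakening or contraction, apply
the claim to the premise with the same~$\Sigma$.

For a cut on $C$, first apply the claim to $\Gamma\seq\Delta,C$ and
$\Sigma\cup\Tms(C)$, weakening the assumptions. This derives
${}\seq\Sigma,\Tms(C)$. That is the one further assumption needed to
apply the claim to $C,\Gamma\seq\Delta$ and~$\Sigma$. Each subproof is
visited once.

If $\Gamma\seq\Delta$ is initial, it consists of literals or is a
defining sequent. So it has at most $n^2$ term instances, and all are
available, by Lemma~\ref{lem:inst} in the second case. Weaken their
succedents to $\Sigma$. Then treat the members $A$ of $\Gamma$ one at a
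time: for each choice $\vec t$ of terms for the remaining members, cut
the sequents $t,\vec t\seq\Sigma$ with $t\in\Tms(A)$ against
${}\seq\Sigma,\Tms(A)$, to get $\vec t\seq\Sigma$. This ends with
${}\seq\Sigma$.
\end{proof}

\subsection{$\LNDT$ and $\twoLK$}

\begin{theorem}\label{thm:d}
$\LNDT$ and $\twoLK$ polynomially simulate each other, preserving
tree-likeness.
\end{theorem}

\begin{proof}
Both directions use Lemma~\ref{lem:interp}. To interpret $\LNDT$ in
$\twoLK$, let $A^*=\bigvee\Tms(A)$. The $\lor$ rules reduce the image of
a defining sequent to its term instances, and Lemma~\ref{lem:inst} proves
these.

To interpret $\twoLK$ in $\LNDT$, treat depth one formulas as in
Theorem~\ref{thm:a}. For the other formulas let
\[
(B\lor C)^*=B^*\lor C^*,\qquad\qquad
(B\land C)^*=\lnot\,(\ov B\lor\ov C)^*.
\]
In the first case $B^*$ and $C^*$ are not negated, so defining sequents
go to defining sequents. In the second case, the defining sequents of
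$B\land C$ follow by truth tables from those of $\ov B\lor\ov C$ together
with ${}\seq X,\ov X$ and $X,\ov X\seq{}$, for $X$ among $B$, $C$,
$B\land C$. The images of these last sequents are covered by
Lemma~\ref{lem:three} if $X$ has depth one, and are identities otherwise.
\end{proof}

\section{Simulations for $\eLDT$, $\eLNDT$ and $\LK$}\label{sec:bp}

\subsection{Simulating $\LK$ in $\eLDT$}

\begin{theorem}\label{thm:e}
There is a polynomial simulation of $\LK$ by $\eLDT$.
\end{theorem}

The syntax allows a program to branch only on literals. The idea is that
it can nonetheless branch on a Boolean formula $A$, at the price of one
node for each leaf of~$A$. Conjunction and disjunction are special cases
of such branching.

\begin{proof}
Let $\pi$ be an $\LK$ derivation of size $n$. Fix a literal $q$, and
write $0$ for $q\,q\,\ov q$ and $1$ for $\ov q\,q\,q$. The sequents
$0\seq{}$ and ${}\seq1$ hold by Lemma~\ref{lem:three}. We treat the
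subformulas $A$ of $\pi$ in order of size. Treating $A$ means choosing a
literal or extension variable $A^*$ and deriving the images of the
defining sequents of~$A$. For a literal, $p^*=p$ and there is nothing to
derive.

Write $g\equiv(X\,A^*\,Y)$ as shorthand for the four sequents
\[
X\seq A^*,g\qquad A^*,Y\seq g\qquad g\seq X,A^*\qquad g,A^*\seq Y .
\]
They say that $g$ agrees with $X$ when $A^*$ is false, and with $Y$ when
$A^*$ is true.

\begin{claim}
Suppose $A$ and its subformulas have been treated. Let each of $X,Y$ be
$0$, $1$, a literal or an extension variable. With $O(|A|)$ new extension
axioms and lines, we can introduce an extension variable $g$ and derive
$g\equiv(X\,A^*\,Y)$.
\end{claim}

We use induction on $A$, for all $X,Y$. If $A$ is a literal $p$, let $g$
be a new variable with definition $XpY$. Otherwise $A$ is $B\land C$ or
$B\lor C$. Apply the induction hypothesis first to $C$ and then to $B$,
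obtaining
\[
h\equiv(X\,C^*\,Y)\qquad\text{and}\qquad
g\equiv\begin{cases}
(X\,B^*\,h)&\text{if }A=B\land C,\\
(h\,B^*\,Y)&\text{if }A=B\lor C.
\end{cases}
\]
Since $A$ has been treated, we have sequents saying that $A^*$ is the
conjunction, respectively the disjunction, of $B^*$ and~$C^*$. Hence
$g\equiv(X\,A^*\,Y)$ follows by a truth table on
$X,Y,g,h,A^*,B^*,C^*$. This proves the claim.

To treat the next formula, $B\land C$ or $B\lor C$, apply the claim to
$B$ and take the resulting variable as the image:
\[
(B\land C)^*\equiv(0\,B^*\,C^*),\qquad\qquad
(B\lor C)^*\equiv(C^*\,B^*\,1).
\]
The images of the defining sequents follow by truth tables. The entire
construction takes $O(n^2)$ lines, each with a bounded number of symbols,
and Lemma~\ref{lem:interp} finishes the proof.
\end{proof}

\subsection{Simulating $\eLNDT$ in $\LK$}

\begin{theorem}\label{thm:f}
There is a simulation of $\eLNDT$ by $\LK$ in time $n^{O(\log n)}$.
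\end{theorem}

The defining sequents of an $\eLNDT$ proof form a triangular system of
equations, linear over $\lor$ and~$\land$. An interpretation in $\LK$ is
just a provable solution of this system.

A \emph{vector} is a list of $m$ Boolean formulas. A \emph{matrix} is an
$m\times m$ array of Boolean formulas in which entries may be absent.
Define
\[
(u\lor Nv)_i=u_i\lor\bigvee_j(N_{ij}\land v_j),\qquad\qquad
(N^2)_{ij}=\bigvee_h(N_{ih}\land N_{hj}),
\]
where the disjunctions range over the indices whose entries are present.
An empty disjunction is dropped in the first formula, and gives an absent
entry in the second. We write $u\equiv v$ for all the sequents
$u_i\seq v_i$ and $v_i\seq u_i$.

\begin{lemma}\label{lem:solve}
Let $M$ be a matrix with $M_{ij}$ present only for $j<i$, and let $b$ be
a vector, both with entries of bounded size. In time $m^{O(\log m)}$ we
can construct a vector $x$ and $\LK$ proofs of $x\equiv b\lor Mx$. If row
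$i$ of $M$ is empty, then $x_i$ is~$b_i$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil\log_2m\rceil$, and define
\[
M_0=M,\qquad M_{k+1}=M_k^2,\qquad
x^\ell=b,\qquad x^k=x^{k+1}\lor M_kx^{k+1}\qquad(0\le k<\ell).
\]
We take $x=x^0$. Each of these $2\ell$ steps multiplies the largest entry
size by $O(m)$, so all formulas have size $m^{O(\log m)}$. An empty row
stays empty under squaring, which gives the last assertion.

We derive $x^k\equiv b\lor M_kx^k$ for $k=\ell,\dots,0$. The entry
$(M_k)_{ij}$ can be present only if $i-j\ge2^k$. Thus $M_\ell$ has no
entries, and for $k=\ell$ both sides are~$b$. For $k<\ell$, write $N=M_k$
and $y=x^{k+1}$. We have already derived $y\equiv b\lor N^2y$, and we
need
\[
b\lor N(y\lor Ny)\ \equiv\ (b\lor N^2y)\lor Ny\ \equiv\ y\lor Ny .
\]
The second equivalence follows from $y\equiv b\lor N^2y$ by the $\lor$
rules. The first is distributivity: in coordinate $i$, both sides
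multiply out to the disjunction of the same $O(m^2)$ conjunctions
\[
b_i,\qquad\quad N_{ih}\land y_h,\qquad\quad N_{ih}\land N_{hj}\land y_j .
\]
To prove that either side implies the other, apply the left rules
backwards, stopping at the entries of $b$, $N$ and~$y$. This gives one
branch for each conjunction, with its conjuncts in the antecedent. On
each branch the right rules derive the other side from identities. So a
step takes $m^{O(1)}$ lines, apart from the proofs of identities, and the
total size is $m^{O(\log m)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:f}]
List the distinct subformulas of the given derivation and its extension
axioms as $A_1,\dots,A_m$, where $m\le n$. Since definitions are acyclic,
we may put each formula after its subformulas and each extension variable
after its definition. Fix a literal $q$, and now write $0$ for
$q\land\ov q$ and $1$ for $q\lor\ov q$. Define $b$ and $M$ as follows; if
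$j=h$, the entry is the disjunction of the two shown.
\begin{center}
\begin{tabular}{lcl}
\toprule
$A_i$ & $b_i$ & entries in row $i$\\
\midrule
a literal $p$ & $p$ & none\\
$A_j\,p\,A_h$ & $0$ & $M_{ij}=\ov p$, \ $M_{ih}=p$\\
$A_j\lor A_h$ & $0$ & $M_{ij}=M_{ih}=1$\\
an extension variable with definition $A_j$ & $0$ & $M_{ij}=1$\\
\bottomrule
\end{tabular}
\end{center}
Take $x$ from Lemma~\ref{lem:solve} and put $A_i^*=x_i$. This fixes the
literals. The $i$th equation says that $x_i$ has the value prescribed by
the defining sequents of~$A_i$. For instance, for $A_j\,p\,A_h$ it reads
\[
x_i\equiv0\lor\bigl((\ov p\land x_j)\lor(p\land x_h)\bigr).
\]
In every case the right side applies a bounded number of connectives to
literals and entries of~$x$. So the images of the defining sequents of
$A_i$ follow by truth tables from this equation, the defining sequents
for those connectives, and the axioms for $p$ and~$q$. Apply
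Lemma~\ref{lem:interp}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}

Most of Theorem~\ref{thm:main} reduces to finding formulas that provably
satisfy the defining sequents. For decision trees, exhaustive search
verifies the natural candidates. For branching programs, the candidates
are built by recursions whose steps are truth tables or the distributive
law.

The constructions also give explicit bounds. Theorem~\ref{thm:e} uses
$O(n^2)$ extension variables for formulas of any depth. In
Lemma~\ref{lem:solve}, an entry of $M_k$ requires a path of $2^k$ edges,
so the squaring can stop once $2^k$ exceeds the length $d$ of the longest
path in the programs. Theorem~\ref{thm:f} then takes time
$n^{O(\log(d+2))}$.

Our arguments do not settle the two questions raised in~\cite{BDK}. The
first is whether the tree-like simulation in Theorem~\ref{thm:b} can be
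made polynomial; the loss there comes only from repeating a premise of
each cut. The second is whether tree-like $\eLDT$ and $\eLNDT$ are as
strong as their dag-like versions.

\end{document}
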